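\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\Dt}{\partial_t}
\newcommand{\eb}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\title[Smooth extensions via Newton's method]
{Smooth extensions of inertial manifolds via Newton's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An inertial manifold of a semilinear parabolic equation is, as a rule, only
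$C^{1,\eb}$-smooth. Kostianko and Zelik proved that, if the spectral gaps are
unbounded, it is nevertheless contained, for every $n$, in a $C^{n,\eb}$-manifold of
higher dimension which carries a smooth extension of the inertial form. We give a
short proof of their theorem, with $\eb=1$. Each spectral gap is used for one step of
Newton's method applied to the Perron backward problem. A single elementary estimate
for such a step gives the compatibility conditions of the Whitney extension theorem in
all orders.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A central aim of the theory of dissipative PDEs is to describe their long-time
dynamics by a finite system of ODEs, called an inertial form (IF). The value of such a
description depends on the regularity of this system. Projecting the global attractor
by means of the Man\'e theorem works for a wide class of equations, but in general it
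gives only a H\"older continuous vector field, see \cite{R11,Z14}. More regular IFs
come from inertial manifolds (IMs), introduced in \cite{FST88}. These are
finite-dimensional invariant Lipschitz manifolds whose trajectories track all other
trajectories at an exponential rate.

Consider the equation
\begin{equation}\label{eq}
\Dt u+Au=F(u)
\end{equation}
in a real Hilbert space $H$. The operator $A$ is positive and self-adjoint, has a
compact inverse, and its eigenvalues are $0<\lambda_1\le\lambda_2\le\cdots$. The map
$F:H\to H$ is bounded and has a global Lipschitz constant $L>0$. We write $\PP_N$ for
the orthoprojector onto the span $H_N$ of the first $N$ eigenvectors and put
$\QQ_N:=1-\PP_N$. Under the spectral gap condition
\begin{equation}\label{gap}
\lambda_{N+1}-\lambda_N>2L
\end{equation}
there is an IM $\M_N$ which is the graph of a map $M_N:H_N\to\QQ_NH$, see
\cite{M91,R94,Z14}. Its IF is
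\begin{equation}\label{IF}
\frac{dp}{dt}+Ap=\PP_NF(p+M_N(p)),\qquad p\in H_N.
\end{equation}
For smooth $F$ the map $M_N$ is $C^{1,\eb}$ with some small $\eb>0$. Resonances may
prevent it from being $C^2$ unless $\lambda_{N+1}$ is more than twice as large as
$\lambda_N$, see \cite{CLS92}, and the high eigenvalues of elliptic operators do not
have such gaps.

Kostianko and Zelik \cite{KZ} found a way around this obstruction. Assuming only that
\begin{equation}\label{gapinf}
\limsup_{N\to\infty}(\lambda_{N+1}-\lambda_N)=\infty,
\end{equation}
they embedded the IM into a larger manifold which need not be invariant, but is as
smooth as one wishes. Niu, Li, Sun and Yang \cite{NLSY} have since adapted their
approach to the Burgers equation. The purpose of the present paper is to give a
simpler proof of the main theorem of \cite{KZ}, in the following form. The subscript
$b$ means that a map and all its derivatives of the indicated orders are bounded, and
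H\"older conditions are always global.

\begin{theorem}\label{ThMain}
Let $F\in C_b^\infty(H,H)$, let \eqref{gapinf} hold, and let $N_1$ be the least number
satisfying \eqref{gap}. Then for every $n\in\mathbb N$ there is a number $K>N_1$
satisfying \eqref{gap} with the following property. For every $\mu>0$ there is a map
$\widetilde M\in C_b^{n,1}(H_K,\QQ_KH)$ whose graph contains $\M_{N_1}$ and for which
$\|\widetilde M-M_K\|_{C^1_b}\le\mu$.
\end{theorem}

In \cite{KZ} the number $K$ is denoted by $N_n$, and the regularity is $C^{n,\eb}$ for
some $\eb>0$. In terms of IFs, the theorem has the following meaning.

\begin{corollary}\label{CorMain}
The number $K$ in Theorem \ref{ThMain} can be chosen so that, for all small $\mu$, the
set $\PP_K\M_{N_1}$ is an IM for the $C^{n,1}$-smooth system
\begin{equation}\label{IFext}
\frac{dp}{dt}+Ap=\PP_KF(p+\widetilde M(p)),\qquad p\in H_K,
\end{equation}
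and the trajectories of \eqref{IFext} on this set are the projections of the
trajectories of \eqref{eq} on $\M_{N_1}$.
\end{corollary}

We keep the plan of \cite{KZ}: one spectral gap is spent on each derivative, the
Whitney theorem is applied on the set $E=\PP_K\M_{N_1}$, and the result is glued to a
mollification. The difficulty lies in Whitney's compatibility conditions. In \cite{KZ}
the Taylor jets are defined by an explicit multilinear formula, and their
compatibility is checked by a double induction, in which Taylor series are re-expanded
and matched through binomial identities. We replace all of this by one estimate for
the Newton step $v\mapsto w$ given by
\begin{equation}\label{newton}
\Dt w+Aw=F(v)+F'(v)(w-v),\quad t\le0,\qquad \PP_Nw(0)=\PP_Np .
\end{equation}
For $p$ close to a point $q\in E$, we start the iteration from the trajectory on
$\M_{N_1}$ which lies over $q$. Two starting points within distance $r$ of $p$ give
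trajectories which differ by $O(r)$. Every Newton step multiplies this difference by
$O(r)$. It also increases the rate of growth as $t\to-\infty$, and for this reason the
next step is made in a larger gap. After $n$ steps the result depends on the starting
point only up to $O(r^{n+1})$, and this is exactly Whitney's condition. No Taylor
coefficient has to be computed.

The linearization \eqref{newton} is of course classical, see \cite{BK65}. The
principle that a map whose derivative vanishes on a closed set improves Whitney
regularity on that set is also known: it is the content of the Kneser--Glaeser rough
composition theorem, see \cite{AR67}. Our contribution is to observe that the formula
for the jets in \cite{KZ} is the expansion of a Newton step (see Remark \ref{RemJets})
and to argue without expanding it. No result of \cite{KZ} is used. We quote only the
Whitney theorem and the classical existence theorem for IMs.

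These two theorems are stated in \S\ref{s2} and \S\ref{s3}, and the latter section also
contains two lemmas on linear equations. In \S\ref{s4} we prove the estimate for the
Newton step and reduce the main result to the compatibility conditions, which are
checked in \S\ref{s5}. An example and a further comparison with \cite{KZ} are given in
\S\ref{s6}.

\section{Preliminaries I: The Whitney extension theorem}\label{s2}

We use a form of the theorem which involves only the values of the polynomials.

\begin{theorem}[Whitney]\label{ThW}
Let $E\subset\R^K$ be closed, let $Y$ be a Hilbert space and let $0<\delta\le1$. Let
$\Pi_q:\R^K\to Y$, $q\in E$, be polynomials of degree at most $n$ such that
\begin{equation}\label{whit}
\|\Pi_q(p)\|\le C,\qquad \|\Pi_q(p)-\Pi_{\bar q}(p)\|\le Cr^{n+\delta}
\end{equation}
whenever $q,\bar q\in E$, $p\in\R^K$ and $\|p-q\|,\|p-\bar q\|\le r\le1$. Then there is
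$f\in C_b^{n,\delta}(\R^K,Y)$ whose Taylor polynomial of order $n$ at every $q\in E$ is
$\Pi_q$.
\end{theorem}

For $Y=\R$ this is \cite[Ch.~VI, \S2.3, Theorem~4]{St70}, where the hypotheses read
\[
\|\Pi_q^{(j)}(q)\|\le C,\qquad
\|(\Pi_q-\Pi_{\bar q})^{(j)}(q)\|\le C\|q-\bar q\|^{n+\delta-j},\qquad 0\le j\le n.
\]
They follow from \eqref{whit}, because a polynomial of degree at most $n$ which is
bounded by $b$ on a ball of radius $\rho$ has $j$th derivative at most $Cb\rho^{-j}$ at
the centre. Take $\rho=1$ for the first inequality and $\rho=\|q-\bar q\|\le1/2$ for
the second; if $\|q-\bar q\|>1/2$, the second follows from the first. The extension
operator in \cite{St70} is linear and bounded. Hence the case of general $Y$ is
obtained by applying it to the scalar products $(\Pi_q,e)$, $e\in Y$, and taking the
supremum of the resulting Taylor estimates over $\|e\|\le1$.

\section{Preliminaries II: Spectral gaps and backward problems}\label{s3}

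All solutions below are mild solutions. We first recall the definition of the
manifolds $\M_N$, see \cite{M91,R94} and \cite[Theorem~2.1 and its proof]{Z14}.

\begin{theorem}\label{ThIM}
Let $F$ be bounded with Lipschitz constant $L$, and let \eqref{gap} hold. Let $\M_N$ be
the set of values $u(0)$ of those solutions of \eqref{eq} on $\R_-=(-\infty,0]$ for
which $e^{(\lambda_N+\lambda_{N+1})t/2}u\in L^2(\R_-,H)$. Then $\M_N$ is an IM: it is
invariant, it is the graph of a Lipschitz map $M_N:H_N\to\QQ_NH$, and every solution of
\eqref{eq} approaches some solution on $\M_N$ exponentially as $t\to+\infty$.
\end{theorem}

Our own estimates are made in large gaps, where supremum norms suffice. For a function
$w$ on $\R_-$ with values in a normed space, put
\[
\|w\|_\theta:=\sup_{t\le0}e^{\theta t}\|w(t)\|,
\]
and let $X_\theta$ be the Banach space of continuous $w:\R_-\to H$ with
$\|w\|_\theta<\infty$. These norms decrease as $\theta$ grows, and the exponents add
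when functions are multiplied. For the rest of the section let
$\lambda_{N+1}-\lambda_N>8L$, and put
\[
\gamma_N:=\lambda_N+4L,\qquad I_N:=[\gamma_N,\lambda_{N+1}-4L].
\]
If $\theta\in I_N$, $h\in X_\theta$ and $p\in H$, then the only solution
$w\in X_\theta$ of $\Dt w+Aw=h$ with $\PP_Nw(0)=\PP_Np$ is $w=e^{-At}\PP_Np+Th$, where
\[
(Th)(t):=\int_{-\infty}^te^{-A(t-s)}\QQ_Nh(s)\,ds-\int_t^0e^{-A(t-s)}\PP_Nh(s)\,ds .
\]
Estimating the two integrals separately, we get
\begin{equation}\label{T}
\|Th\|_\theta\le\Big(\frac1{\lambda_{N+1}-\theta}+\frac1{\theta-\lambda_N}\Big)
\|h\|_\theta\le\frac1{2L}\|h\|_\theta .
\end{equation}

In particular, for $p\in H_N$ the map $u\mapsto e^{-At}p+TF(u)$ is a contraction of
$X_{\gamma_N}$ with factor $1/2$. Its fixed point $U(p)$ is the only solution of
\eqref{eq} in $X_{\gamma_N}$ with $\PP_Nu(0)=p$. It is one of the solutions in Theorem
\ref{ThIM}, since $\gamma_N<(\lambda_N+\lambda_{N+1})/2$. Thus
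\begin{equation}\label{U}
\|U(p)-U(\bar p)\|_{\gamma_N}\le2\|p-\bar p\|,\qquad M_N(p)=\QQ_NU(p)(0).
\end{equation}
Writing $M_N(p)=\int_{-\infty}^0e^{As}\QQ_NF(U(p)(s))\,ds$, we see that $M_N$ is bounded
and
\begin{equation}\label{LipM}
\Lip M_N\le 2L/(\lambda_{N+1}-\gamma_N).
\end{equation}

We next consider the linear problem
\begin{equation}\label{lin}
\Dt y+Ay=B(t)y+h(t),\quad t\le0,\qquad \PP_Ny(0)=\PP_N\xi,
\end{equation}
where $B:\R_-\to\mathcal L(H)$ is continuous and $\|B(t)\|\le L$.

\begin{lemma}\label{LemLin}
For $\theta\in I_N$, $h\in X_\theta$ and $\xi\in H$, problem \eqref{lin} has exactly one
solution $y\in X_\theta$, and $\|y\|_\theta\le2\|\xi\|+L^{-1}\|h\|_\theta$.
\end{lemma}

\begin{proof}
The problem is equivalent to
\begin{equation}\label{fix}
y=T(By)+Th+e^{-At}\PP_N\xi,
\end{equation}
and the operator $y\mapsto T(By)$ has norm at most $1/2$ by \eqref{T}.
\end{proof}

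As usual in the theory of invariant manifolds (cf.\ \cite{CLS92,VvG87}), every
derivative with respect to a parameter costs a fixed amount of weight.

\begin{lemma}\label{LemPar}
Let $\xi$ range over the closed unit ball of some $H_K$, and let $B$ and $h$ in
\eqref{lin} depend on $\xi$, with derivatives $\partial_\xi^j$, $0\le j\le m$,
continuous in $(t,\xi)$. Let $\gamma=\gamma_N$, $\alpha>0$, $\gamma+m\alpha\in I_N$, and
suppose that for all $\xi$
\[
\|B\|_0\le L,\qquad
\|\partial_\xi^jB\|_{j\alpha}+\|\partial_\xi^jh\|_{\gamma+j\alpha}\le C_0,
\qquad 0\le j\le m.
\]
Then the solution $y$ has derivatives $\partial_\xi^jy$, $0\le j\le m$, continuous in
$(t,\xi)$, and $\|\partial_\xi^jy\|_{\gamma+j\alpha}\le C$, where $C$ depends only on
$C_0$, $L$ and $m$.
\end{lemma}

\begin{proof}
We solve \eqref{fix} in the Banach space of functions $y(t,\xi)$ which have these
continuous derivatives and for which the norm
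\[
\sum_{j=0}^m\sigma^j[y]_j,\qquad
[y]_j:=\sup_\xi\|\partial_\xi^jy\|_{\gamma+j\alpha},
\]
is finite. Here $\sigma\in(0,1]$ is to be chosen. By dominated convergence $T$
preserves continuity and commutes with $\partial_\xi$. So, by \eqref{T}, the last two
terms of \eqref{fix} belong to this space, with norms bounded in terms of $C_0,L,m$.
The Leibniz rule and \eqref{T} give
\[
[T(By)]_j\le\tfrac12[y]_j+C_1\sum_{i<j}[y]_i,\qquad C_1:=2^mC_0/(2L).
\]
Hence the operator $y\mapsto T(By)$ has norm at most $\frac12+mC_1\sigma$, which is
less than $\frac34$ for small $\sigma$. For each $\xi$, the resulting fixed point is the
solution given by Lemma \ref{LemLin}.
\end{proof}

\section{Main result}\label{s4}

Fix a number $N_1$ satisfying \eqref{gap}. The vector field of the IF \eqref{IF} with
$N=N_1$ has the Lipschitz constant
\[
\kappa:=\lambda_{N_1}+L(1+\Lip M_{N_1}).
\]
We prove the following more precise version of Theorem \ref{ThMain}.

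\begin{theorem}\label{ThPrecise}
Let $n\ge1$ and $F\in C_b^{n+2}(H,H)$. Let $N_1\le K_0<K_1<\dots<K_n=K$ be such that
$\lambda_{K_0+1}\ge\kappa$ and
\begin{equation}\label{gaps}
\lambda_{K_k+1}-\lambda_{K_k}\ge8L+(k+1)\lambda_{K_{k-1}+1},\qquad k=1,\dots,n.
\end{equation}
Then for every $\mu>0$ there is $\widetilde M\in C_b^{n,1}(H_K,\QQ_KH)$ whose graph
contains $\M_{N_1}$ and for which $\|\widetilde M-M_K\|_{C_b^1}\le\mu$.
\end{theorem}

Under assumption \eqref{gapinf} the numbers $K_k$ can be chosen one after another, so
Theorem \ref{ThMain} follows. From now on, the constants $C$ may depend on $A$, $F$,
$n$ and the chosen dimensions and exponents, but on nothing else.

\begin{definition}
Let $\lambda_{N+1}-\lambda_N>8L$, $v\in X_{\gamma_N}$ and $p\in H$. The \emph{Newton
step} $\Phi_N(v,p)$ is the solution $w\in X_{\gamma_N}$ of problem \eqref{newton}.
\end{definition}

This solution exists and is unique by Lemma \ref{LemLin}, and it is affine in $p$. The
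whole proof rests on the next estimate.

\begin{lemma}\label{LemKey}
Let $0<\alpha\le\gamma=\gamma_N$, $0<\delta\le1$ and $\gamma+\delta\alpha\in I_N$. Let
$v,\bar v\in X_\alpha$, $w=\Phi_N(v,p)$ and $\bar w=\Phi_N(\bar v,p)$. Then
\begin{equation}\label{key}
\|w-\bar w\|_{\gamma+\delta\alpha}\le C\|v-\bar v\|_\alpha^\delta
\big(\|v-\bar v\|_\gamma+\|\bar w-\bar v\|_\gamma\big).
\end{equation}
\end{lemma}

\begin{proof}
Subtracting the two equations, we find that $w-\bar w$ solves \eqref{lin} with $\xi=0$,
$B=F'(v)$ and
\[
h=\big[F(v)-F(\bar v)-F'(v)(v-\bar v)\big]+\big(F'(v)-F'(\bar v)\big)(\bar w-\bar v).
\]
The map $F'$ is bounded and Lipschitz, hence $\delta$-H\"older. Therefore
$\|h\|\le C\|v-\bar v\|^\delta(\|v-\bar v\|+\|\bar w-\bar v\|)$ at every time $t$. It
remains to apply Lemma \ref{LemLin} with $\theta=\gamma+\delta\alpha$.
\end{proof}

Put $E:=\PP_K\M_{N_1}$. This is a Lipschitz graph over $H_{N_1}$, so it is closed in
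$H_K$. For $q\in E$, let $u_q(t)$, $t\le0$, be the trajectory on $\M_{N_1}$ with
$\PP_Ku_q(0)=q$. The function $\PP_{N_1}u_q$ solves \eqref{IF} with $N=N_1$, so the
Gronwall inequality gives
\begin{equation}\label{uq}
u_q\in X_\kappa,\qquad\|u_q-u_{\bar q}\|_\kappa\le C\|q-\bar q\|,\qquad q,\bar q\in E.
\end{equation}
Starting from $u_q$, we make Newton steps in the gaps $K_1,\dots,K_n$, and after each
step we keep only the Taylor polynomial in $p$ at the point $q$. The outcome is
described by the following proposition, which is proved in \S\ref{s5}. We write
$\alpha_k:=\lambda_{K_k+1}$ and note that $\kappa\le\alpha_{k-1}\le\gamma_{K_k}$ for
$k\ge1$.

\begin{proposition}\label{PropComp}
For $k=0,\dots,n$ and $q\in E$ there are polynomials $v_q^k:H_K\to X_{\alpha_k}$ of
degree at most $k$, with $v_q^k(q)=u_q$, such that
\begin{align}
\|\partial_p^jv_q^k(p)\|_{\alpha_k}&\le C\qquad(j\ge1),\label{Pa}\\
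\|v_q^k(p)-v_{\bar q}^k(p)\|_{\alpha_k}&\le Cr^{k+1},\label{Pb}\\
\|v_q^k(p)-\Phi_{K_k}(v_q^{k-1}(p),p)\|_{\alpha_k}&\le Cr^{k+1}\qquad(k\ge1)\label{Pc}
\end{align}
whenever $q,\bar q\in E$, $p\in H_K$ and $\|p-q\|,\|p-\bar q\|\le r\le1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{ThPrecise}]
\emph{Step 1. Regularity of $M_K$.} Let $\gamma=\gamma_K$, let $U(p)$ be the solutions
in \eqref{U} with $N=K$, and fix $\delta\in(0,1]$ with $(1+\delta)\gamma\in I_K$. By
uniqueness, $\Phi_K(U(p),p)=U(p)$. We apply Lemma \ref{LemKey} with $\alpha=\gamma$ and
$\bar v=\bar w=U(p)$, and evaluate at $t=0$. This gives
\begin{equation}\label{super}
\|\QQ_K\Phi_K(v,p)(0)-M_K(p)\|\le C\|v-U(p)\|_\gamma^{1+\delta},\qquad v\in X_\gamma .
\end{equation}
Take $v=U(\bar p)$ with any $\bar p\in H_K$. By \eqref{U}, $M_K(p)$ then differs from an
affine function of $p$ by at most $C\|p-\bar p\|^{1+\delta}$. Since $M_K$ is bounded,
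these affine functions satisfy \eqref{whit} with $n=1$ on the whole of $H_K$. So Theorem
\ref{ThW} gives the well-known fact that $M_K\in C_b^{1,\delta}$.

\emph{Step 2. Extension from $E$.} For $q\in E$ define the polynomials
\[
\Pi_q(p):=\QQ_Kv_q^n(p)(0).
\]
Let $\|p-q\|\le1$. We have $u_q=U(q)$, because $u_q\in X_\kappa\subset X_\gamma$. Hence
\eqref{Pa} and \eqref{U} imply $\|v_q^{n-1}(p)-U(p)\|_\gamma\le C\|p-q\|$. Using
\eqref{super} with $v=v_q^{n-1}(p)$ together with \eqref{Pc}, we obtain
\begin{equation}\label{tangent}
\|\Pi_q(p)-M_K(p)\|\le C\|p-q\|^{1+\delta}.
\end{equation}
In particular, the first condition in \eqref{whit} holds. The second holds with the
exponent $n+1$ by \eqref{Pb}. Theorem \ref{ThW} provides a map
$\widehat M\in C_b^{n,1}(H_K,\QQ_KH)$ with the Taylor polynomials $\Pi_q$. By
\eqref{tangent}, the map $G:=M_K-\widehat M\in C_b^{1,\delta}$ vanishes on $E$ together
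with its derivative. Consequently,
\begin{equation}\label{G}
\|G(p)\|\le Cd(p)^{1+\delta},\qquad\|G'(p)\|\le Cd(p)^\delta,\qquad d(p):=\dist(p,E).
\end{equation}

\emph{Step 3. Closeness in $C_b^1$.} Here we argue essentially as in \cite{KZ}. For
$0<\nu\le1$ let $S_\nu$ be the convolution with a standard mollifier supported in the
ball of radius $\nu$ in $H_K$, and let $\chi:=S_\nu\mathbf 1_{\{d<2\nu\}}$. Then
$0\le\chi\le1$, $\chi=1$ on $E$, $\chi=0$ where $d>3\nu$, and $\|\chi'\|\le C/\nu$. Put
\[
\widetilde M:=\widehat M+(1-\chi)S_\nu G\in C_b^{n,1}(H_K,\QQ_KH).
\]
For $q\in E$ we have $q+\widetilde M(q)=q+M_K(q)=u_q(0)$, so the graph of
$\widetilde M$ contains $\M_{N_1}$. Finally,
\[
\widetilde M-M_K=(S_\nu G-G)-\chi S_\nu G .
\]
The first term is $O(\nu^\delta)$ in $C_b^1$, since $G\in C_b^{1,\delta}$. So is the
second, because \eqref{G} gives $\|S_\nu G\|\le C\nu^{1+\delta}$ and
$\|(S_\nu G)'\|\le C\nu^\delta$ where $d\le3\nu$. Choosing $\nu$ small finishes the
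proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorMain}]
System \eqref{IFext} is the restriction to $H_K$ of the equation
$\Dt u+Au=\widetilde F(u)$, where
$\widetilde F(u):=\PP_KF(\PP_Ku+\widetilde M(\PP_Ku))$. By \eqref{LipM},
\[
\Lip\widetilde F\le L\Big(1+\mu+\frac{2L}{\lambda_{K+1}-\lambda_K-4L}\Big).
\]
The inequality \eqref{gap} for $N_1$ is strict. Hence
$\lambda_{N_1+1}-\lambda_{N_1}>2\Lip\widetilde F$, provided that the last gap in
\eqref{gaps} is chosen large and $\mu$ is small. Theorem \ref{ThIM} then gives an IM
$\M'$ over $H_{N_1}$ for the new equation. Since the graph of $\widetilde M$ contains
$\M_{N_1}$, the projection $\PP_Ku$ of a trajectory $u$ on $\M_{N_1}$ solves the new
equation, and it inherits from $u$ the integrability required in Theorem \ref{ThIM}.
Thus $E\subset\M'$. Both sets are graphs over $H_{N_1}$, so they coincide.
\end{proof}

\section{Checking the compatibility conditions}\label{s5}

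It remains to construct the polynomials $v_q^k$.

\begin{proof}[Proof of Proposition \ref{PropComp}]
For $k=0$ we take $v_q^0(p):=u_q$, and \eqref{Pb} follows from \eqref{uq}. Let
$1\le k\le n$, and suppose that the polynomials $v_q:=v_q^{k-1}$ have been constructed.
Put $N=K_k$, $\gamma=\gamma_N$ and $\alpha=\alpha_{k-1}$. Then $\alpha\le\gamma$, and
\eqref{gaps} says precisely that $\gamma+(k+1)\alpha\in I_N$. All exponents in $I_N$ are
less than $\alpha_k$. Define
\[
w_q(p):=\Phi_N(v_q(p),p),\qquad p=q+\xi,\quad\|\xi\|\le1 .
\]
The difference $y:=w_q-u_q$ solves \eqref{lin} with
\[
B=F'(v_q),\qquad h=F(v_q)-F(u_q)-F'(v_q)(v_q-u_q).
\]

\emph{The gain of one order.} By \eqref{Pa} we have
$\|v_q(p)-u_q\|_\alpha\le C\|\xi\|$. Since $\|h\|\le2L\|v_q-u_q\|$ at every time, Lemma
\ref{LemLin} gives $\|y\|_\gamma\le C\|\xi\|$. Therefore
\[
\|w_q(p)-v_q(p)\|_\gamma\le C\|p-q\|,
\]
and the same holds for $\bar q$. Now Lemma \ref{LemKey} with $\delta=1$ and the
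induction hypothesis \eqref{Pb} yield
\begin{equation}\label{gain}
\|w_q(p)-w_{\bar q}(p)\|_{\alpha_k}\le Cr^k(r^k+r)\le 2Cr^{k+1}.
\end{equation}

\emph{Passing to polynomials.} All derivatives of $v_q-u_q$ in $\xi$, including the one
of order zero, are bounded in the norm $\|\cdot\|_\alpha$. By the chain rule, the $j$th
derivatives of $F(v_q)$ and $F'(v_q)$ are sums of bounded multilinear maps applied to at
most $j$ of these derivatives. Hence
\[
\|\partial_\xi^jB\|_{j\alpha}+\|\partial_\xi^jh\|_{(j+1)\alpha}\le C,
\qquad0\le j\le k+1.
\]
As $(j+1)\alpha\le\gamma+j\alpha$, Lemma \ref{LemPar} applies with $m=k+1$ and gives
$\|\partial_\xi^jy\|_{\alpha_k}\le C$ for $j\le k+1$. Recalling that $y=0$ at $\xi=0$,
we let
\[
v_q^k(q+\xi):=u_q+\sum_{j=1}^k\frac1{j!}\,\partial_\xi^jy\big|_{\xi=0}[\xi,\dots,\xi]
\]
be the Taylor polynomial of $w_q$ at $q$. Then \eqref{Pa} is clear, \eqref{Pc} is the
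Taylor formula applied for each fixed $t$, and \eqref{Pb} follows from \eqref{gain} and
\eqref{Pc}. This completes the induction, and with it the proofs of Theorems
\ref{ThPrecise} and \ref{ThMain}.
\end{proof}

\section{An example and concluding remarks}\label{s6}

\begin{example}\label{Ex}
Consider the equation $\Dt u=a\partial_x^2u-f(u)$ on $(0,\pi)$ with Dirichlet boundary
conditions, where $a>0$, $f\in C^\infty(\R)$ and $f(0)=0$. Suppose that it has an
absorbing ball in $H=H_0^1(0,\pi)$. The map $u\mapsto f(u)$ is smooth on $H$, and its
derivatives are bounded on bounded sets. So, for a suitable
$\varphi\in C_0^\infty(\R)$, the map $F(u):=-\varphi(\|u\|^2)f(u)$ belongs to
$C_b^\infty(H,H)$ and equals $-f(u)$ on the absorbing ball. Here $\lambda_N=aN^2$, and
\eqref{gaps} becomes
\[
2K_k+1\ge8L/a+(k+1)(K_{k-1}+1)^2 .
\]
We may thus take $K_k\le C(k+1)K_{k-1}^2$, which gives $\log K_n\le C2^n$, with
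constants independent of $k$ and $n$. The construction of \cite{KZ} also leads to
doubly exponential growth in this example.
\end{example}

\begin{remark}\label{RemJets}
Put $v=u+z$ and $w=u+y$ in the right-hand side of \eqref{newton} and expand it formally
at $u$. The result is
\[
F(u)+F'(u)y+\sum_{k\ge2}\frac1{k!}
\Big(kF^{(k)}(u)[z,\dots,z,y]-(k-1)F^{(k)}(u)[z,\dots,z]\Big).
\]
A truncation of this series defines the jets in \cite[\S4]{KZ}. So our polynomials obey
the same recursion as theirs, with a different choice of gaps, and Lemma \ref{LemKey}
accounts for the cancellations which are found by computation in \cite[\S5]{KZ}.
\end{remark}

\begin{remark}
Neither Theorem \ref{ThMain} nor its original statement prescribes the dimension, and we
have not optimized \eqref{gaps}. We use $n$ gaps beyond the first one to reach
$C^{n,1}$, whereas \cite{KZ} uses $n-1$ such gaps, with smaller constants, to reach
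$C^{n,\eb}$. The question raised there, whether a dimension linear in $n$ suffices in
Example \ref{Ex}, is not settled by our argument. Indeed, the exponent of each iterate
has to fit into the length of the next gap. We have also not revisited the corollaries
of \cite{KZ} on regularity in $D(A)$ and on the resulting modification of $F$, which
rely on additional parabolic smoothing estimates.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AR67}
R. Abraham and J. Robbin, \emph{Transversal Mappings and Flows}, W. A. Benjamin, New
York, 1967.

\bibitem{BK65}
R. Bellman and R. Kalaba, \emph{Quasilinearization and Nonlinear Boundary-Value
Problems}, American Elsevier, New York, 1965.

\bibitem{CLS92}
S.-N. Chow, K. Lu and G. Sell, \emph{Smoothness of inertial manifolds}, J. Math. Anal.
Appl., vol. 169, no. 1, (1992) 283--312.

\bibitem{FST88}
C. Foias, G. Sell and R. Temam, \emph{Inertial manifolds for nonlinear evolutionary
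equations}, J. Differential Equations, vol. 73, no. 2, (1988) 309--353.

\bibitem{KZ}
A. Kostianko and S. Zelik, \emph{Smooth extensions for inertial manifolds of semilinear
parabolic equations}, Anal. PDE, vol. 17, no. 2, (2024) 499--533; arXiv:2102.03473.

\bibitem{M91}
M. Miklav\v{c}i\v{c}, \emph{A sharp condition for existence of an inertial manifold},
J. Dynam. Differential Equations, vol. 3, no. 3, (1991) 437--456.

\bibitem{NLSY}
Z. Niu, X. Li, C. Sun and X. Yang, \emph{Smoothness of inertial manifold for the Burgers
equation}, preprint (2026), arXiv:2604.21226.

\bibitem{R11}
J. Robinson, \emph{Dimensions, Embeddings, and Attractors}, Cambridge University Press,
Cambridge, 2011.

\bibitem{R94}
A. Romanov, \emph{Sharp estimates of the dimension of inertial manifolds for nonlinear
parabolic equations}, Russian Acad. Sci. Izv. Math., vol. 43, no. 1, (1994) 31--47.

\bibitem{St70}
E. Stein, \emph{Singular Integrals and Differentiability Properties of Functions},
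Princeton University Press, Princeton, 1970.

\bibitem{VvG87}
A. Vanderbauwhede and S. van Gils, \emph{Center manifolds and contractions on a scale of
Banach spaces}, J. Funct. Anal., vol. 72, no. 2, (1987) 209--224.

\bibitem{Z14}
S. Zelik, \emph{Inertial manifolds and finite-dimensional reduction for dissipative
PDEs}, Proc. Roy. Soc. Edinburgh Sect. A, vol. 144, no. 6, (2014) 1245--1327;
arXiv:1303.4457.

\end{thebibliography}
\end{document}
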